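\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\RR}{\mathcal R}
\newcommand{\EE}{\mathcal E}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Dir}{\mathbf D}

\begin{document}

\title[Serre's problem for variations of Riemann surfaces]
{Variation formulas for principal functions and\\ Serre's problem for variations of open Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\RR\to B$ be a holomorphic submersion onto a Stein manifold whose fibers $R(t)$ are connected Riemann surfaces, and let $\RR$ be Stein over a neighborhood of each point of $B$. If $\RR$ is a holomorphic fiber bundle, then it is Stein by a theorem of N.\,Mok. We let the conformal structure of $R(t)$ move. We show that $\RR$ is Stein if it is a topological fiber bundle whose fiber is planar, of arbitrary connectivity, or of finite topological type. The proof uses the variation formula for the $L_0$-constant $\beta(t)$ of Hamano, Maitani and Yamaguchi, which gives a plurisubharmonic metric of the sign opposite to that of the Poincar\'e metric. We also show that, without a topological assumption, $\RR$ need not be Stein even when $B$ is a disk.
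\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $\pi:\RR\to B$ be a surjective holomorphic submersion of complex manifolds whose fibers $R(t)=\pi^{-1}(t)$ are connected and one-dimensional. We put $\RR|_U=\pi^{-1}(U)$ for $U\subset B$. We call $\RR$ a \emph{locally Stein variation} if each $t\in B$ has a neighborhood $U$ such that $\RR|_U$ is Stein. Our problem is the following: \emph{is a locally Stein variation over a Stein manifold necessarily Stein?}

For holomorphic fiber bundles this is Serre's problem with one-dimensional fiber. It was solved affirmatively for plane domains by A.\,Hirschowitz \cite{Hi}, N.\,Sibony \cite{Sib} and Y.-T.\,Siu \cite{Siu}, and for all open Riemann surfaces by N.\,Mok \cite{Mok}. For submersions with discrete fibers the answer is affirmative by the theorem of Oka and Docquier--Grauert \cite{DG}. For two-dimensional fibers it is negative even for bundles, by H.\,Skoda \cite{Sk}. Thus curves with moving conformal structure form the remaining case. Special families have been treated. For fibers $\C$ the variation is locally trivial by T.\,Nishino \cite{Ni}. T.\,Ohsawa \cite{Oh} studied coverings of families of compact curves, and F.\,Forstneri\v c \cite{Fs} recently showed that the universal family of punctured Riemann surfaces is Stein. We know of no general result in the literature.

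We say that $\RR$ is \emph{topologically locally trivial} if $\pi$ is a fiber bundle in the topological sense. No condition is imposed on the transition homeomorphisms. We shall prove the following two statements.

\vspace{2mm}
\noindent(Theorems \ref{th:planar} and \ref{th:finite}) \emph{Let $\RR$ be a topologically locally trivial, locally Stein variation over a Stein manifold of any dimension. If the fibers are planar, or if they have finitely generated fundamental group, then $\RR$ is Stein.}

\vspace{2mm}
\noindent(Theorem \ref{th:counter}) \emph{There exists a locally Stein variation over a disk which is not Stein.}

\vspace{2mm}
The second statement answers the general problem in the negative. The first contains the theorem of \cite{Hi}, \cite{Sib}, \cite{Siu} for plane domains. It does not contain all of Mok's theorem: we do not treat topologically locally trivial variations whose fibers are both non-planar and of infinite type.

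Our starting point is the work of S.\,Hamano, F.\,Maitani and H.\,Yamaguchi \cite{HMY}. By passing to the conjugate of the $L_0$-principal function, they showed that the $L_0$-constant $\beta$ of a smooth pseudoconvex variation of planar surfaces is superharmonic. The $L_1$-constant $\alpha$ is subharmonic, and hence so is the harmonic span $\alpha-\beta$. We read $e^\beta$ as a conformal metric $\lambda$ on the fibers for which $-\log\lambda$ is plurisubharmonic. This sign allows us to solve $\bar\partial$ for functions, and to apply the maximum principle to their derivatives. Since the harmonic span may vanish identically, we replace it by $\Phi=\log(\rho/\lambda)$, where $\rho$ is a Poincar\'e metric. The function $\Phi$ exhausts each fiber, but it may be discontinuous in $t$ and need not exhaust $\RR$. We correct this with Oka's boundary distance, taken for a whole family of projections.

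Throughout, psh means plurisubharmonic and upper semicontinuous, and an exhaustion is a function with relatively compact sublevel sets. We use the following known results.

\begin{enumerate}
\item[{\bf A.}] (\cite{DG}) An unramified domain over a Stein manifold is Stein if it is Stein over a neighborhood of each point. On a Stein unramified domain over $\C^m$ with boundary distance $\delta$, the function $-\log\delta$ is psh.
\item[{\bf B.}] (\cite{St}) Coverings of Stein manifolds are Stein. So are increasing unions of Stein manifolds, each Runge in the next. We also recall that a sublevel set of a psh function on a Stein manifold is Stein and Runge.
\item[{\bf C.}] (\cite{El}) In a manifold with a smooth strictly psh function, every relatively compact locally Stein open set is Stein.
\item[{\bf D.}] (Yamaguchi, Kizuka \cite{Ki}; see Theorem 2.1 in \cite{Br}) If $\RR$ is Stein and $\rho(t,z)|dz|$ is the Poincar\'e metric of the hyperbolic fiber $R(t)$, then $\log\rho$ is psh.
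\item[{\bf E.}] Let $X$ be Stein, let $t:X\to\C^n$ be a holomorphic submersion, and let $\mu$ be a measure with local densities $e^{-\varphi}$, $\varphi$ psh and locally bounded in (ii).

(i) (\cite{De}) If $\varphi-M|t|^2$ is psh with $M>0$, and $\gamma=\sum\gamma_kd\bar t_k$ is $\bar\partial$-closed, then $\bar\partial u=\gamma$ has a solution with $\int|u|^2d\mu\le M^{-1}\int\sum|\gamma_k|^2d\mu$, provided the right side is finite.

(ii) (\cite{OT}, \cite{GZ}) If $t(X)$ lies in a polydisk centered at $t_0$, then each holomorphic function $h$ on the fiber over $t_0$ which is square integrable for the induced measure $\mu_{t_0}$ extends to some $F\in\mathcal O(X)$ with $\int|F|^2d\mu\le C\int|h|^2d\mu_{t_0}$. Here $C$ depends only on the radii.
\end{enumerate}

We also use \emph{product neighborhoods}. If $\RR|_U$ is Stein, the coordinate vector fields of $U$ lift to holomorphic vector fields. For $t_0\in U$ and $R'\Subset R(t_0)$, their flows identify $V\times R'$ with an open subset of $\RR$, preserving fibers, where $V$ is a small neighborhood of $t_0$.

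\section{Variation formula for $L_0$-constants with a partition}

\noindent Let $R$ be a planar Riemann surface, and let $a\ne x$ be points of $R$ with local coordinates $z_a,z_x$ centered at them. Let $\mathcal S(R)$ be the set of univalent maps $g:R\to\PP$ such that $g-1/z_a$ is regular at $a$ and $g(x)=0$. We put
$$\beta(R)=\inf\{\log|g'(x)|:g\in\mathcal S(R)\},\qquad g'=dg/dz_x .$$
By Koebe's theorems $\beta(R)$ is finite, and $\beta(R_k)\nearrow\beta(R)$ if $R_k\nearrow R$. For bordered $R$ the infimum is attained by the radial slit mapping $Q$, so that $\beta(R)$ is the $L_0$-constant (Chap.\,III in \cite{AS}).

When a Stein variation is exhausted by smooth domains, the boundary components of the fibers split and merge, and superharmonicity may be lost (see \S5 in \cite{HMY}). We avoid this by grouping the boundary components, as in the partitions of \cite{AS}, and by imposing the boundary condition on the conjugate function group by group.

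Let $S\subset R$ be a compact connected subsurface bounded by finitely many Jordan curves. We assume that $a,x$ are interior points of $S$ and that no component of $R\setminus S$ is relatively compact. Let $D$ be a smoothly bounded open set, not necessarily connected, with $S\subset D\Subset R$. We take a domain $R'$ with $\overline D\subset R'\subset R$ and $g\in\mathcal S(R')$, and identify $R'$ with $g(R')\subset\PP_z$. Thus $a=\infty$ and $x=0$.

Let $H_1,\dots,H_\nu$ be the components of $\PP\setminus S$, and put $K_j=H_j\setminus D$. The function $\theta=\arg z$ has a single-valued branch on each $H_j$. We call a real Lipschitz function $v$ on $\PP$ \emph{admissible} if $\phi=\theta-v$ is a constant $c_j$ on each $K_j$. Writing $\Dir$ for the Dirichlet integral, we put
\begin{equation}\label{eq:def}
\EE=\min_v\Dir_\PP(v),\qquad \beta_S(D)=\log|g'(x)|-\frac{\EE}{2\pi}.
\end{equation}
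The minimizing $v$ is harmonic on $D$. Since the $c_j$ are free, it satisfies
\begin{equation}\label{eq:flux}
\int_{\partial D\cap H_j}*d\phi=0,\qquad j=1,\dots,\nu .
\end{equation}

\begin{lemma}\label{lem:compare}
$\beta_S(D)$ does not depend on $R'$ and $g$. If $S'$ is a smoothly bounded domain with $a,x\in S'\Subset\operatorname{int}S$, then
$$\beta(S')\le\beta_S(D)\le\beta(R).$$
\end{lemma}

\noindent{\it Proof.} Let $D_\varepsilon$ be $D$ with the disks $|z_a|<\varepsilon$ and $|z_x|<\varepsilon$ removed. For admissible $v$, the mixed integral $\iint\nabla\theta\cdot\nabla v$ vanishes over each annulus centered at $0$. Since $\phi$ is constant on each $K_j$, we obtain
\begin{equation}\label{eq:renorm}
\lim_{\varepsilon\to0}\bigl(\Dir_{D_\varepsilon}(\phi)+4\pi\log\varepsilon\bigr)=\Dir_\PP(v)-2\pi\log|g'(x)| .
\end{equation}
The quotient of two elements of $\mathcal S(R')$ has a single-valued logarithm. Hence the class of functions $\phi|_D$ does not depend on $g$, and the first assertion follows.

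Taking $R'=R$ and using $\EE\ge0$, we get $\beta_S(D)\le\beta(R)$. Next let $Q$ be the radial slit mapping of $S'$, and extend $\phi=\arg Q$ by constants to the components of $\PP\setminus S'$. This $\phi$ is admissible. As the slits have no area, the left side of (\ref{eq:renorm}) equals $-2\pi\log|Q'(x)|$. Hence $\beta_S(D)\ge\beta(S')$. \hfill$\Box$

\vspace{2mm}
Now let $U\subset\C_t$ be a disk, and let $\RR\to U$ be a topologically trivial variation of planar surfaces such that $\RR$ is Stein. Let $a(t),x(t)$ be disjoint holomorphic sections, with fiber coordinates $z_a,z_x$ holomorphic in $t$. We put $\beta(t)=\beta(R(t))$.

We fix a disk $U'\Subset U$ of center $t_0$ and a trivialization $\RR\approx U\times F$. A large subsurface $S\subset F$ as above gives subsurfaces $S(t)\subset R(t)$, which contain $a(t),x(t)$ in their interiors for $t\in\overline{U'}$.

Let $f:\RR\to\C^N$ be a proper embedding, and put $\psi=\|f-b\|^2$ with $b\in\C^N$. Since $f_z\ne0$, the map $b\mapsto\psi_z$ is a submersion at each point. By Sard's theorem we may therefore choose $b$ so that $\Gamma=\{\psi_z=0\}$ is a smooth real surface. We take a regular value $\ell$ of both $\psi|_\Gamma$ and $\psi|_{R(t_0)}$, so large that
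$$S(t)\subset D(t):=R(t)\cap\{\psi<\ell\}\quad\mbox{for }t\in\overline{U'}.$$
Then $\Lambda=\pi(\Gamma\cap\{\psi=\ell\})$ is the image of a compact smooth curve, $t_0\notin\Lambda$, and $D(t)$ varies smoothly for $t\notin\Lambda$. We put
$$\beta_S(t)=\beta_{S(t)}(D(t))\quad\mbox{for }t\in U'\setminus\Lambda.$$

Near any $t_1\in U'$ we compute in a product neighborhood $V\times R'$ which contains every $\overline{D(t)}$, $t\in V$. Composing a fixed univalent map of $R'$ with M\"obius transformations, we obtain $g_t\in\mathcal S(R')$ depending holomorphically on $t$. Then $\log|g_t'(x(t))|$ is harmonic, and $\theta$ does not depend on $t$. We normalize the minimizer by $v(t,\infty)=0$.

We fix smooth Jordan curves $\gamma_j\subset H_j(t_1)$ whose interiors $H_j'$ contain $K_j(t)$ for all $t$ near $t_1$. They are oriented as the boundary of $\PP\setminus\bigcup H_j'$. On $H_j'$ we put $w=\phi-c_j(t)$, so that $w=0$ on $\partial D(t)$.

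\begin{lemma}\label{lem:formula}
For $t\notin\Lambda$ we have
\begin{align}
\frac{\partial\EE}{\partial t}&=\int_{\partial D(t)}\frac{\psi_t}{|\nabla\psi|}\,|\nabla\phi|^2\,ds,\label{eq:first}\\
\frac{\partial^2\EE}{\partial t\partial\bar t}&=2\int_{\partial D(t)}k_2\,|\phi_z|^2ds+8\iint_{D(t)}|\phi_{\bar tz}|^2dxdy\ \ge0.\label{eq:second}
\end{align}
Here $\nabla$ is the gradient in $z$, and $k_2=\mathcal L(\psi)/|\psi_z|^3$ is the Levi curvature, with
$$\mathcal L(\psi)=\psi_{t\bar t}|\psi_z|^2-2\Re(\psi_{\bar tz}\psi_t\psi_{\bar z})+|\psi_t|^2\psi_{z\bar z}.$$
\end{lemma}

\noindent{\it Proof.} The computation follows Lemma 2.2 in \cite{HMY}, with groups in place of contours. Formula (\ref{eq:first}) is Hadamard's formula; the $c_j$ do not contribute, because $\EE$ is stationary in them.

Near the boundary we write $w=\kappa(\psi-\ell)$ with $\kappa$ smooth. By (\ref{eq:flux}) and Green's formula, (\ref{eq:first}) becomes
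$$\EE_t=\int_{\partial D(t)}w_t*dw=\sum_j\int_{\gamma_j}(\phi_t*d\phi-\phi*d\phi_t).$$
The curves $\gamma_j$ are fixed, so we may differentiate under the integral. The functions $\phi_t=-v_t$ and $\phi_{\bar t}$ are single-valued and harmonic on $D(t)$, including $0$ and $\infty$. Hence
$$\sum_j\int_{\gamma_j}(\phi_t*d\phi_{\bar t}-\phi_{\bar t}*d\phi_t)=0.$$
Returning to the boundary by Green's formula and (\ref{eq:flux}), we get
$$\EE_{t\bar t}=\int_{\partial D(t)}w_{t\bar t}*dw.$$
On $\partial D(t)$ we have $\mathcal L(w)=\kappa^3\mathcal L(\psi)$ and $w_{z\bar z}=0$. This gives Hamano's identity (\cite{Ha}; Proposition 2.1 in \cite{HMY})
$$w_{t\bar t}*dw=2k_2|w_z|^2ds+4\,\Im\,(w_tw_{\bar tz}\,dz).$$
By (\ref{eq:flux}), the form $\phi_zdz=\frac12(d\phi+i*d\phi)$ has period zero along $\gamma_j$. Hence $\phi_{\bar tz}dz$ has period zero along each group $\partial D(t)\cap H_j'$. We may thus replace $w_t$ by $\phi_t$ in the last term, and Stokes' formula gives
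$$\int_{\partial D(t)}\phi_t\phi_{\bar tz}\,dz=2i\iint_{D(t)}|\phi_{\bar tz}|^2dxdy .$$
This proves (\ref{eq:second}). \hfill$\Box$

\begin{proposition}\label{prop:beta}
$\beta(t)$ is superharmonic on $U$.
\end{proposition}

\noindent{\it Proof.} We divide the proof into three steps. The passage through singular fibers by $C^1$ regularity is modeled on \cite{Ya}.

\vspace{1mm}
{\it $1^{st}$ step. $\EE$ and $\EE_t$ extend continuously to each $t_1\in\Lambda\cap U'$.}

Let $t\to t_1$ with $t\notin\Lambda$. A fixed smooth function which equals $\theta$ on every $H_j'$ is admissible, so $\EE(t)$ is bounded. Hence $v$ is bounded in $W^{1,2}(\PP)$. Each $K_j(t)$ contains a fixed disk, because no component of $R(t_1)\setminus S(t_1)$ is relatively compact. Therefore the $c_j(t)$ are bounded, and $w$ is bounded on $\gamma_j$.

The function $\ell-\psi$ is superharmonic on $D(t)$, vanishes on $\partial D(t)$, and has a positive lower bound on $\gamma_j$. The maximum principle gives
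\begin{equation}\label{eq:barrier}
|w|\le C(\ell-\psi)\ \mbox{ on }D(t)\cap H_j',\qquad |\nabla\phi|\le C|\nabla\psi|\ \mbox{ on }\partial D(t).
\end{equation}
Any limit of $(v,c_j)$ consists of a harmonic function on $D(t_1)$ and constants. It satisfies the first inequality in (\ref{eq:barrier}) and has zero flux across each $\gamma_j$.

This limit is unique. Indeed, the difference $h$ of two limit functions tends to constants $b_j$ on the groups, vanishes at $\infty$, and has zero flux across each $\gamma_j$. Suppose that $h$ is not constant on the component containing $S(t_1)$, and let $b_j$ be the largest constant. The flux across $\gamma_j$ equals that across a regular level curve $\{h=b_j-\varepsilon\}\cap H_j'$, which is not zero. This is a contradiction. So all $b_j=0$ and $h=0$.

Green's formula expresses $\EE$ through the $c_j$ and the values of $v$ near $\PP\setminus\bigcup H'_j$. Hence $\EE(t)$ converges.

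By boundary regularity for the Dirichlet problem, $\nabla\phi$ converges up to the boundary wherever $\nabla\psi\neq0$. So it remains to show that the part of (\ref{eq:first}) where $|\nabla\psi|\le\varepsilon$ is uniformly small. Let $\chi$ be a cutoff function of $|\nabla\psi|^2/\varepsilon^2$, equal to $1$ for $|\nabla\psi|\le\varepsilon$ and to $0$ for $|\nabla\psi|\ge2\varepsilon$. We multiply it by a fixed cutoff which equals $1$ near $\partial D(t_1)$. Then $|\nabla\chi\cdot\nabla\psi|\le C$. By (\ref{eq:barrier}) the part in question is at most a constant times
$$\int_{\partial D(t)}\chi|\nabla\psi|\,ds=\iint_{D(t)}(\chi\Delta\psi+\nabla\chi\cdot\nabla\psi)\,dxdy\le C\,\mathrm{area}(\operatorname{supp}\chi).$$
The critical set of $\psi(t_1,\cdot)$ has area zero. Hence the right side is small when $\varepsilon$ and $|t-t_1|$ are small.

\vspace{1mm}
{\it $2^{nd}$ step. $\beta_S(t)$ extends to a $C^1$ superharmonic function on $U'$.}

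The set $\Lambda$ has finite length, so almost every line parallel to an axis meets it in a finite set. Hence the extension of $\EE$ is of class $C^1$. It is subharmonic off $\Lambda$ by (\ref{eq:second}).

The $\varepsilon$-neighborhood of $\Lambda$ has area $O(\varepsilon)$. So there are cutoffs $\chi_\varepsilon$, equal to $1$ near $\Lambda$, such that $\chi_\varepsilon\to0$ in $L^1$ and $d\chi_\varepsilon$ is bounded in $L^1$. For a test function $\eta\ge0$ we have
$$\int\langle d\EE,d(\eta(1-\chi_\varepsilon))\rangle\le0.$$
Since $d\EE$ is continuous, $\int\eta\langle d\EE,d\chi_\varepsilon\rangle\to0$. Hence $\EE$ is subharmonic, and the step follows from (\ref{eq:def}).

\vspace{1mm}
{\it $3^{rd}$ step. The proposition is true.}

Product neighborhoods and normal families show that $\beta(t)$ is lower semicontinuous. Let $S_k$ exhaust $F$, and make the above choices for each $k$. By Lemma \ref{lem:compare}, $\beta_{S_k}(t)\to\beta(t)$ for almost all $t\in U'$. By the same lemma and Koebe's distortion theorem, the $\beta_{S_k}$ are uniformly bounded below. We have
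$$\beta(t_0)\ge\beta_{S_k}(t_0)\ge\frac1{\mathrm{area}(U')}\iint_{U'}\beta_{S_k}.$$
Fatou's lemma gives the same inequality with $\beta$ under the integral. \hfill$\Box$

\section{The $L_0$-metric and a modified span}

\noindent In this section $\RR$ is a topologically locally trivial, locally Stein variation of planar surfaces over a domain $B\subset\C^n$. We fix a pseudoconvex open set $B_0\Subset B$ and put $\RR_0=\RR|_{B_0}$.

A \emph{metric} means a conformal metric $\lambda(t,z)|dz|$ along the fibers. For a meromorphic function $g$ on a fiber we put $g^\#=|dg|/(1+|g|^2)$. The sign $\asymp$ means that a ratio lies between two positive constants.

\begin{proposition}\label{prop:metric}
There exist on $\RR_0$ a metric $\lambda$, with $-\log\lambda$ psh and locally bounded, and a psh function $\Phi\ge0$, with the following properties.
\begin{enumerate}
\item[1.] $\Phi$ is an exhaustion on each fiber $R(t)$.
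\item[2.] For each $t\in B_0$ there is a univalent function $G_t:R(t)\to\C$ such that
$$\lambda\le C\,G_t^\#,\qquad 1+|G_t|\le Ce^{2\Phi}\qquad\mbox{on }R(t),$$
where $C$ does not depend on $t$.
\end{enumerate}
\end{proposition}

\noindent{\it Proof.} We cover $\overline{B_0}$ by finitely many balls $U_i'\Subset U_i$ such that $\RR|_{U_i}$ is Stein and topologically trivial, and contains a product neighborhood $U_i\times\{|z|<3\}$. Let $a_i$ and $b_i$ be the sections $z=0$ and $z=1$.

Let $\mathcal G_i(t)$ be the set of univalent maps $g:R(t)\to\PP$ with $g=1/z+O(z)$ at $a_i(t)$. Koebe's theorem gives the following compactness:

\vspace{1mm}
\noindent$(\ast)$ {\it if $t_k\to t\in U_i$ and $g_k\in\mathcal G_i(t_k)$, then a subsequence of $g_k$, read in product neighborhoods, converges locally uniformly to some $g\in\mathcal G_i(t)$.}

\vspace{1mm}
{\it $1^{st}$ step. Local metrics.}

On $R(t)$ we put
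$$\lambda_i^0=\inf_{g\in\mathcal G_i(t)}|dg|,\qquad m_i=\inf_{g\in\mathcal G_i(t)}g^\#.$$
Thus $\log\lambda_i^0$ is the constant $\beta$, regarded as a function of the second pole $x$. By $(\ast)$, $-\log\lambda_i^0$ is upper semicontinuous off $a_i$. Given a holomorphic disk in $\RR|_{U_i}\setminus a_i$, we pull the variation back to this disk and apply Proposition \ref{prop:beta}. It follows that $-\log\lambda_i^0$ is psh off $a_i$.

By the distortion theorem, we have the following uniformly in $t\in U_i$:
\begin{itemize}
\item $m_i\asymp|dz|$ and $\lambda_i^0\asymp|z|^{-2}|dz|$ on $|z|\le5/2$;
\item $|g|\le C$ outside $\{|z|<1/2\}$, for all $g\in\mathcal G_i(t)$.
\end{itemize}
For a large constant $M$ we put $\lambda_i=\min(\lambda_i^0,M|dz|)$ on $\{|z|<1\}$ and $\lambda_i=\lambda_i^0$ elsewhere. Then $-\log\lambda_i$ is psh on $\RR|_{U_i}$, and $\lambda_i\asymp m_i$. By $(\ast)$, $\log m_i$ is locally bounded.

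Let $t$ range over a compact subset of $U_i\cap U_j$. Each $g\in\mathcal G_i(t)$ is carried into $\mathcal G_j(t)$ by a M\"obius transformation determined by the $2$-jet of $g$ at $a_j(t)$. By $(\ast)$ these transformations stay in a compact set. Hence, on the whole fibers,
\begin{equation}\label{eq:lambdaij}
\lambda_i\asymp\lambda_j\quad\mbox{over compact subsets of }U_i\cap U_j .
\end{equation}

{\it $2^{nd}$ step. Local spans.}

Let $\rho_i$ be the Poincar\'e metric of $R(t)\setminus\{a_i(t),b_i(t)\}$. The complement of the two sections in $\RR|_{U_i}$ is Stein. So $\log(\rho_i/\lambda_i)$ is a psh function there, by {\bf D}. It is less than a constant $M'>0$ on $\{3/2\le|z|\le5/2\}$. We put
$$\Phi_i=M'\ \mbox{ on }\{|z|\le2\},\qquad \Phi_i=\max\bigl(\log(\rho_i/\lambda_i),M'\bigr)\ \mbox{ elsewhere}.$$
This function is psh on $\RR|_{U_i}$.

Take $g\in\mathcal G_i(t)$ and a value $e$ omitted by $g$. The three points $\infty$, $g(b_i(t))$, $e$ are uniformly separated on $\PP$. Let $G$ be $g$ followed by the M\"obius transformation which sends them to $0,1,\infty$. Then $G:R(t)\to\C$ is univalent, and
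$$\lambda_i\le Cg^\#\le C'G^\#.$$
The Poincar\'e density of $\C\setminus\{0,1\}$ at $\zeta$ is at least $c(1+|\zeta|)^{-3/2}$. So Schwarz's lemma gives
\begin{equation}\label{eq:rho}
\rho_i/\lambda_i\ge c\,(1+|G|)^{1/2}.
\end{equation}
As $G$ is uniformly bounded on $\{|z|\le2\}$, we get $1+|G|\le Ce^{2\Phi_i}$ on $R(t)$.

Let $p_k$ be a divergent sequence in $R(t)$. After passing to a subsequence, $G(p_k)$ tends to $\infty$ or to a finite boundary point of $G(R(t))$. In the first case $\Phi_i(p_k)\to\infty$ by (\ref{eq:rho}). In the second case $\rho_i/|dG|\to\infty$, and again $\Phi_i(p_k)\to\infty$. So $\Phi_i$ exhausts each fiber.

We claim that $\Phi_i-\Phi_j$ is bounded over a neighborhood of each $t_1\in U_i\cap U_j$. Take a product neighborhood $V\times R'$ at $t_1$, and a domain $W\Subset R'$ which contains the disks $\{|z|\le2\}$ of both charts for all $t\in V$. We shrink $V$. On $V\times\overline W$ both functions are bounded. On $V\times\partial W$ we have $\rho_i<C\rho_j$ for some $C\ge1$, by (\ref{eq:rho}) and the local boundedness of $\log\lambda_j$.

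Consider the metric which equals $\rho_j$ on $W$ and $\max(\rho_j,\rho_i/C)$ outside $W$. It is ultrahyperbolic on $R(t)\setminus\{a_j(t),b_j(t)\}$, so it is at most $\rho_j$ by Ahlfors' lemma. Thus $\rho_i\le C\rho_j$ outside $W$. Symmetry and (\ref{eq:lambdaij}) prove the claim.

\vspace{1mm}
{\it $3^{rd}$ step. Gluing.}

We use Stehl\'e's device \cite{Ste}. Let $u_i$ denote either $\Phi_i$ or $-\log\lambda_i$. Take $U_i'\Subset U_i''\Subset U_i$ and $\chi_i\in C_0^\infty(U_i'')$, with $0\le\chi_i\le1$ and $\chi_i=1$ on $U_i'$. Let $A$ exceed every $|u_i-u_j|$ over $\overline{U_i''}\cap\overline{U_j''}$. We put
$$u=\max_{i:\ t\in U_i''}\bigl(u_i+A\chi_i(t)\bigr)+A'|t|^2 .$$
Near $\partial U_i''$ the $i$-th term does not attain the maximum. So $u$ is psh over $B_0$ when $A'$ is large, and $u-u_i$ is bounded over $U_i'\cap B_0$. This defines $\Phi$ and $-\log\lambda$, and they inherit 1.\ and 2. \hfill$\Box$

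\section{Steinness of topologically locally trivial variations}

\begin{lemma}\label{lem:criterion}
Let $X\to B$ be a holomorphic submersion to a Stein manifold, whose fibers are one-dimensional and have no compact components. If $X$ has a psh exhaustion, then $X$ is Stein.
\end{lemma}

\noindent{\it Proof.} Let $K\subset X$ be compact. Each fiber carries a smooth strictly subharmonic function. A smooth extension of it remains strictly subharmonic near $K$ on the neighboring fibers. We combine these extensions by a partition of unity on $B$, and add a large multiple of a strictly psh function on $B$. The result is strictly psh near $K$. By {\bf C}, the sublevel sets of the exhaustion are Stein. By {\bf B}, so is $X$. \hfill$\Box$

\vspace{2mm}
We keep the notation of \S3. Let $\mu_t=e^{-4\Phi}\lambda^2dxdy$ on $R(t)$, and let $\mu$ be the integral of the $\mu_t$ against Lebesgue measure on $B_0$. The local weight $4\Phi-2\log\lambda$ of $\mu$ is psh; this is where the sign of the $L_0$-formula enters. The family
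$$\mathcal F=\Bigl\{f\in\mathcal O(\RR_0):\int|f|^2d\mu\le1\Bigr\}$$
is locally uniformly bounded. We put $N_f=|f_z|/\lambda$. By the same sign, $\log N_f$ is psh.

\begin{lemma}\label{lem:functions}
For each compact $E\subset B_0$ there is $c>0$ with the following property: for each $t_0\in E$, some $f\in\mathcal F$ satisfies $N_f\ge c$ on $R(t_0)$.
\end{lemma}

\noindent{\it Proof.} We first solve $\bar\partial$ on $\RR_0$, which is not yet known to be Stein. Put
$$\mu'=|t-t_0|^{-2n}e^{-M|t|^2}\mu,$$
and let $\|\cdot\|$ be the $L^2(\mu')$ norm. Let $\gamma=\sum\gamma_kd\bar t_k$ be $\bar\partial$-closed, with $\|\gamma\|<\infty$. By {\bf E}\,(i) we solve $\bar\partial u_i=\gamma$ over $U_i\cap B_0$, with $\|u_i\|\le M^{-1/2}\|\gamma\|$.

Let $\{\chi_i\}$ be a partition of unity on $\overline{B_0}$ subordinate to $\{U_i\}$. Then
$$\bar\partial\sum\chi_iu_i=\gamma+\gamma',\qquad\gamma'=\sum u_i\bar\partial\chi_i .$$
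The form $\gamma'$ is $\bar\partial$-closed and again involves only the $d\bar t_k$. We fix $M$, depending only on the $\chi_i$, such that $\|\gamma'\|\le\frac12\|\gamma\|$. By iteration we obtain $u$ on $\RR_0$ with $\bar\partial u=\gamma$ and $\|u\|\le C\|\gamma\|$.

By Proposition \ref{prop:metric},
$$\int_{R(t_0)}|G_{t_0}|^2d\mu_{t_0}\le C\int_{R(t_0)}(G_{t_0}^\#)^2\le C\pi .$$
By {\bf E}\,(ii), $G_{t_0}$ extends to a holomorphic function $F$ over a polydisk of fixed radius around $t_0$, with $\int|F|^2d\mu\le C$. Take a cutoff $\chi(t)$ supported in this polydisk and equal to $1$ on the polydisk of half the radius. Solve $\bar\partial u=F\bar\partial\chi$ as above. The singular weight forces $u=0$ on $R(t_0)$.

Thus $\chi F-u$ is a holomorphic extension of $G_{t_0}$ to $\RR_0$, and its $L^2(\mu)$ norm is bounded independently of $t_0\in E$. Since $|dG_{t_0}|\ge\lambda/C$, a fixed multiple of it is the desired $f$. \hfill$\Box$

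\begin{theorem}\label{th:planar}
Let $\RR$ be a topologically locally trivial, locally Stein variation of planar Riemann surfaces over a Stein manifold $B$. Then $\RR$ is Stein.
\end{theorem}

\noindent{\it Proof.} We embed $B$ in some $\C^n$ and take a holomorphic retraction from a Stein neighborhood onto $B$ (\cite{DG}). The pull-back of $\RR$ satisfies the same assumptions and contains $\RR$ as a closed submanifold. So we may assume that $B$ is a pseudoconvex domain in $\C^n$.

By {\bf B} it suffices to prove that $\RR_0=\RR|_{B_0}$ is Stein for each sublevel set $B_0$ of a psh exhaustion of $B$. By Lemma \ref{lem:criterion} it suffices to find a psh function $\Psi$ on $\RR_0$ with the following property:

\vspace{1mm}
\noindent$(\diamond)$ {\it if $\Psi(p_k)$ is bounded above and $t_k=\pi(p_k)\to t_0\in B_0$, then $p_k$ has a convergent subsequence.}

\vspace{1mm}
\noindent Indeed, $\max(\Psi,0)$ plus a psh exhaustion of $B_0$ is then an exhaustion of $\RR_0$.

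\vspace{1mm}
{\it $1^{st}$ step. Construction of $\Psi$.}

For $f\in\mathcal F$ let $Z_f=\{f_z=0\}$, and put
$$\mathcal D_f=\{(p,w)\in(\RR_0\setminus Z_f)\times\C:\ |w|<e^{-\Phi(p)}\}.$$
The map $(\pi,f,w)$ makes $\mathcal D_f$ an unramified domain over $B_0\times\C^2$. It is Stein over each $(U_i\cap B_0)\times\C^2$, and hence Stein by {\bf A}. Let $\delta_f(p)$ be its boundary distance at $(p,0)$. Then
$$\Psi_f=2\log N_f-\log\delta_f$$
is psh on $\RR_0\setminus Z_f$.

We show that the $\Psi_f$ are locally bounded above, uniformly in $f$. In a relatively compact chart, the first and second derivatives of all $f\in\mathcal F$ are uniformly bounded. Let $p=(t',z')$ lie in a smaller chart, and put $m=|f_z(p)|$. There are constants $c_1,c_2>0$, independent of $f$ and $p$, with the following property. Whenever $|t-t'|$ and $|\zeta-f(p)|$ are less than $c_2m^2$, the equation $f(t,z)=\zeta$ has exactly one solution in $|z-z'|<c_1m$, and this solution is simple. This follows from Taylor's formula and Rouch\'e's theorem. As $\Phi$ and $\log\lambda$ are locally bounded, we get $\delta_f(p)\ge cN_f(p)^2$, as required.

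Hence each $\Psi_f$ extends across $Z_f$ as a psh function. The upper regularization $\Psi$ of $\sup_{f\in\mathcal F}\Psi_f$ is therefore psh on $\RR_0$.

\vspace{1mm}
{\it $2^{nd}$ step. $\Psi$ satisfies $(\diamond)$.}

By Lemma \ref{lem:functions} there are $f_k\in\mathcal F$ with $N_{f_k}(p_k)\ge c$. Since $\Psi_{f_k}\le\Psi$, there is $\varepsilon>0$ such that $\delta_{f_k}(p_k)\ge3\varepsilon$ for all $k$.

Put $\zeta_k=f_k(p_k)$. Then $(\pi,f_k)$ has an inverse branch $\sigma_k$ on the ball of center $(t_k,\zeta_k)$ and radius $2\varepsilon$, with $\sigma_k(t_k,\zeta_k)=p_k$. Taking $w=\varepsilon$ in the definition of $\mathcal D_{f_k}$, we see that $\Phi\circ\sigma_k<\log(1/\varepsilon)$.

For large $k$ we consider the disks
$$s_k(\zeta)=\sigma_k(t_0,\zeta_k+\zeta),\qquad|\zeta|<\varepsilon .$$
They lie in the single fiber $R(t_0)$. By 1.\ in Proposition \ref{prop:metric}, they lie in a fixed compact subset of it. Passing to a subsequence, we may assume that $s_k(0)\to y\in R(t_0)$ and that $f_k\to f$ locally uniformly. Cauchy's estimate for $G_{t_0}\circ s_k$ shows that $s_k'(0)$ is bounded. Since $f_k(s_k(\zeta))=\zeta_k+\zeta$, we get $\zeta_k\to f(y)$ and $f_z(y)\ne0$.

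Therefore, for large $k$, the maps $(\pi,f_k)$ have inverse branches near $y$ which are defined on a fixed small ball around $(t_0,f(y))$ and converge uniformly there. They agree with $\sigma_k$ at $(t_0,\zeta_k)$, and hence on this ball. It follows that $p_k=\sigma_k(t_k,\zeta_k)\to y$. \hfill$\Box$

\begin{theorem}\label{th:finite}
Let $\RR$ be a topologically locally trivial, locally Stein variation over a Stein manifold $B$. If the fibers have finitely generated fundamental group, then $\RR$ is Stein.
\end{theorem}

\noindent{\it Proof.} We may assume that the fibers have positive genus. They have finitely many ends, each with an annular collar. The pairs $(t,e)$, where $e$ is an end of $R(t)$, form a finite covering $\widetilde B$ of $B$, which is Stein.

Let $A(t,e)$ be the set of pairs $(p,[\gamma])$, where $p\in R(t)$ and $[\gamma]$ is a proper homotopy class of rays from $p$ to $e$. This is the covering of $R(t)$ which corresponds to the fundamental group of a collar of $e$, so it is an annulus. The construction is natural under homeomorphisms. Hence the $A(t,e)$ form a covering $\mathcal A$ of $\RR\times_B\widetilde B$ which is topologically locally trivial over $\widetilde B$. It is a locally Stein variation by {\bf B}. By Theorem \ref{th:planar}, $\mathcal A$ has a smooth psh exhaustion $\psi$.

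In a local trivialization, a point of a collar has a distinguished lift to $\mathcal A$, given by a ray inside the collar. Over a compact subset of the overlap of two trivializations, the two lifts agree outside a compact set.

Let $B_0$ be a sublevel set of a psh exhaustion of $B$. Over a neighborhood of $\overline{B_0}$ we thus obtain a holomorphic lift $s$, defined outside a compact set $K\subset\RR$. The sublevel sets of $\psi\circ s$ are relatively compact in $\RR$, since they lie in images of compact subsets of $\mathcal A$.

Let $K'$ be a compact neighborhood of $K$, and let $M$ exceed $\psi\circ s$ on $\partial K'\cap\pi^{-1}(\overline{B_0})$. The function which equals $M$ on $K'$ and $\max(\psi\circ s,M)$ elsewhere is psh on $\RR|_{B_0}$ and satisfies $(\diamond)$. We conclude as before. \hfill$\Box$

\section{A locally Stein variation which is not Stein}

\begin{theorem}\label{th:counter}
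There exists a locally Stein variation $\RR$ over the disk $B=\{|t|<2\}$ which is not holomorphically convex.
\end{theorem}

We first construct a family with disconnected fibers. Here we follow the idea of J.\,E.\,Forn\ae ss \cite{Fo1}, \cite{Fo2} of separating a sequence of disks by modifications at their centers. We then join the components by bands placed near the boundary.

\vspace{2mm}
\noindent{\it Proof.} We divide the proof into four steps.

\vspace{1mm}
{\it $1^{st}$ step. A family $X_0$ with disconnected fibers.}

On $(B\setminus\{0\})\times\C$ we consider the sections $\sigma_n(t)=t^{-n}$, $n\ge0$, and the psh function
$$u(t,z)=\sum_{n=0}^\infty2^{-n}\log|z-t^{-n}|+|t|^2-10 .$$
From $|z-t^{-n}|\le2^{n+2}$ we get
\begin{equation}\label{eq:core}
u<-1\quad\mbox{for }1/2\le|t|<2,\ |z|\le2 .
\end{equation}
For $0<|t|<1$, the function $u-|t|^2$ is pluriharmonic off the sections.

If $|z-t^{-n}|\ge\frac12|t|^{-n}$ for all $n$, then $u\ge2\log(1/|t|)-2\log2-10$. So there is $0<\delta<1/3$ such that, for $0<|t|<\delta$, the set $\{u<1\}$ lies in the union of the disjoint disks $|z-t^{-m}|<\frac12|t|^{-m}$, $m\ge0$. On the $m$-th disk we put $z=t^{-m}+t^{l_m}\zeta$, where
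$$l_m=2^m\sum_{n\ne m}2^{-n}\max(m,n)=m(2^{m+1}-1)+2 .$$
Let $N_m=\{(t,\zeta):|t|<\delta,\ |t^{l_m+m}\zeta|<1/2\}$. For $n\ne m$, the function $t^{\max(m,n)}(z-t^{-n})$ is holomorphic on $N_m$, and its modulus lies between $1/6$ and $2$. Hence
$$u=2^{-m}\log|\zeta|+h_m(t,\zeta)+|t|^2,$$
with $h_m$ pluriharmonic on all of $N_m$.

We glue $\{u<1\}\subset(B\setminus\{0\})\times\C$ to the disjoint union of the sets $\{u<1\}\subset N_m$, along their parts over $0<|t|<\delta$. This gives a surface $Z$ with a submersion onto $B$. We put $X_0=\{u<0\}\subset Z$. It is Stein over $B\setminus\{0\}$ and over $\{|t|<\delta\}$. Each $\sigma_n$ extends to a section over $B$, with $u\circ\sigma_n=-\infty$. The sequence $\sigma_n(0)$ has no limit point.

For $|t|<1$, each component of the fiber $X_0(t)$ is relatively compact in $Z(t)$. This is clear for $t=0$. For $t\ne0$ it holds because $|z-t^{-n}|\ge(1-|t|^{1/2})|z|$ on the circles $|z|=|t|^{-m-1/2}$, so that $u\to\infty$ on these circles as $m\to\infty$. The boundary of the component consists of finitely many analytic arcs. At all but finitely many of its points $u_z\ne0$; we call such points \emph{regular}.

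\vspace{1mm}
{\it $2^{nd}$ step. Bands.}

At a regular point $p$ over $t_0$ there are holomorphic coordinates $(t,\omega)$, with $\omega(p)=0$, such that
$$u=\Re\,\omega+|t-t_0|^2 .$$
For small $\eta>0$ we define the \emph{patch} and the \emph{slit} at $p$ by
\begin{align*}
P&=\{|t-t_0|\le2\eta,\ |\omega|\le2\eta^2\},\\
\Sigma&=\{\omega\mbox{ real},\ -\eta^2\le\omega<-|t-t_0|^2\}.
\end{align*}
The slit is closed in $X_0$, and it meets $X_0(t)$ exactly when $|t-t_0|<\eta$.

Let $p,p'$ be regular points over the same $t_0$, with disjoint patches of the same size $\eta$. In the coordinates $(t,\omega)$, the interiors of both patches meet $X_0$ in the same set $\Omega$. Put
$$\widetilde\Omega=\{(t,\xi):(t,\xi^2-\eta^2)\in\Omega\}.$$
The part of $\widetilde\Omega$ where $\Im\,\xi\ne0$ consists of two copies of $\Omega\setminus\Sigma$. We remove the two slits from $X_0$ and glue in $\widetilde\Omega$ along these copies. The result is a complex surface on which $t$ is a submersion and $u$ is psh.

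Each fiber of $\Omega\setminus\Sigma$ is connected or empty, so no component of $X_0(t)$ is disconnected by this operation. For $|t-t_0|<\eta$ the fiber of $\widetilde\Omega$ is connected, so the components which contained the two slits are joined.

For $n=1,2,\dots$ in turn, we choose finitely many pairs of patches of a common size $\eta_n<1/(2n)$, such that:
\begin{enumerate}
\item[i)] all patches, including those chosen earlier, are disjoint;
\item[ii)] for each $t\in E_n=\{|t|\le2^{-1/n}\}$, some pair joins the components of $\sigma_0(t)$ and $\sigma_n(t)$ in $X_0(t)$.
\end{enumerate}

This is possible for the following reason. The earlier patches meet the boundary of a component in pieces of finitely many disjoint closed arcs, which cannot cover its outer boundary. So a regular arc remains free. It can be joined to $\sigma_j(t)$, $j=0,n$, by a path in the component, and this path persists in the neighboring fibers.

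By the compactness of $E_n$ we therefore find $c>0$ and a compact set of regular points, disjoint from the earlier patches, with the following property. For each $t_0\in E_n$ and $j=0,n$, this set contains an arc over $t_0$ of diameter at least $c$, such that the slit of any size $\eta<c$ at any point of the arc lies in the component of $\sigma_j(t)$. Here diameters refer to a fixed Riemannian metric on $Z$. The patches at these points have diameter at most $C\eta$.

We take a maximal $\eta/2$-separated subset of $E_n$, and choose the two patches over its points one after another. A patch can meet only patches whose centers lie over points within $4\eta$ of its own. The number of these is bounded by an absolute constant. So for small $\eta$ there is always room on the arc. This proves i) and ii).

On the patches of the $n$-th stage we have $u\ge-2\eta_n^2>-1$. Hence the patches are locally finite in $X_0$, and they meet neither the sections nor the set (\ref{eq:core}). Let $X_1$ be the surface obtained by attaching all the bands.

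\vspace{1mm}
{\it $3^{rd}$ step. $X_1$ is Stein over small disks.}

Let $U\Subset U'$ be disks such that $X_0|_{U'}$ is Stein, and let $\psi$ be a continuous psh exhaustion of $X_0|_{U'}$. For each $\varepsilon>0$, only finitely many patches meet $\{u\le-\varepsilon\}$. So the part of the union of the patches in $\{u\le-\varepsilon\}$ over $\overline U$ is compact in $X_0|_{U'}$.

Hence there is a convex increasing function $\chi$ on $(-\infty,0)$, tending to $\infty$ at $0$, such that $\chi(u)>\psi$ on all the patches in $X_0$ over $\overline U$. The function $\max(\psi,\chi(u))$ equals $\chi(u)$ near the slits. It therefore defines a psh function on $X_1|_U$. Adding a subharmonic exhaustion of $U$, we get a psh exhaustion of $X_1|_U$. So $X_1|_U$ is Stein by Lemma \ref{lem:criterion}.

\vspace{1mm}
{\it $4^{th}$ step. The variation $\RR$.}

Let $R(t)$ be the component of $X_1(t)$ which contains $\sigma_0(t)$, and let $\RR$ be the union of the $R(t)$. This set is open in $X_1$. It meets a product chart $V\times\{|z|<1\}$ of $X_1$ in a set $V'\times\{|z|<1\}$, with $V'$ open in $\C$, and such a set is Stein. By {\bf A} and the $3$rd step, $\RR$ is a locally Stein variation.

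We have $\sigma_n(t)\in R(t)$ for all $|t|\le1$. This follows from ii) if $t\in E_n$, and from (\ref{eq:core}) otherwise, since then $|t^{-n}|\le2$. By (\ref{eq:core}), the torus $T=\{|t|=|z|=1\}$ is a compact subset of $\RR$. It contains the boundary of each disk $\sigma_n(\{|t|\le1\})$. Hence the holomorphic hull of $T$ contains all the points $\sigma_n(0)$.

These points have no limit point in $X_1$. Indeed, they have none in $X_0$, and $u>-1$ near the slits. So the hull of $T$ is not compact. \hfill$\Box$

\begin{remark}{\rm
(1) M.\,Brunella suggested in \S2.1 of \cite{Br} that some converse to {\bf D} could be true. Since {\bf D} is local on the base, the fiberwise Poincar\'e metric of the variation in Theorem \ref{th:counter} has psh variation. So a converse over a disk requires an additional assumption. We have made no attempt to control the genus of the fibers in this example.

(2) The $4$th step uses $\dim B=1$. This point also decides the question in \S2.3 of \cite{Br} whether the holonomy tube $V_T$ of a foliation by curves on a Stein manifold is Stein. It is shown there that $V_T$ is an open union of leaves in a foliated Stein manifold. If $\dim T=1$, the argument of the $4$th step shows that $V_T$ is Stein.

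If $\dim T=2$, this fails. Consider the Stein manifold
$$\{(a,b,z)\in\C\times\C^*\times\C^*:\ \Re\,(a+b(z+1/z))<0\},$$
foliated by the components of the fibers of $(a,b)$. The holonomy is trivial. Let $T$ be a small bidisk in $\{z=2i\}$ around $(a,b)=(0,i)$. The map $z+1/z$ is a double covering branched over $\pm2$. So $2i$ and $-i/2$ lie on the same leaf exactly when $\Re\,a<2|\Re\,b|$. Hence the closed submanifold $V_T\cap\{z=-i/2\}$ is a piece of a non-convex tube, which is not pseudoconvex at $(0,i)$. Thus $V_T$ is not Stein.}
\end{remark}

\end{document}
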